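# Junctions with many phases in harmonic maps into trees and optimal partitions of high-dimensional spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a universal additive constant, the least frequency of a junction of $N$ phases of an energy-minimizing map into a tree, the dimension being arbitrary. It equals
$$\tfrac12\log N+a\,\big(\tfrac12\log N\big)^{1/3}-\tfrac14\log\log N+O(1),$$
where $-a$ is the first zero of the Airy function, and the junction modelled on the regular simplex attains this value. The same estimate holds for the $N$-phase Friedland–Hayman inequality. We also show that the $Y$-partition of $\mathbb S^{d-1}$ does not minimize the $\ell^p$-sum of the eigenvalues when $d\ge8$ and $p$ is small.

## 1. Introduction

Let $\Sigma_N\subset\mathbb R^N$ be the union of the non-negative coordinate half-axes. A tangent map of an energy-minimizing map into $\Sigma_N$ is a homogeneous minimizer $u=(u_1,\dots,u_N):\mathbb R^d\to\Sigma_N$, and its degree $\gamma$ is the frequency of the point. We call $u$ an *$N$-junction* if none of its components vanishes identically.

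The least frequency of a $2$-junction is $1$. For a $3$-junction it is $3/2$, by Soave and Terracini [ST], and Ognibene and Velichkov [OV] described the free interface near the points of this frequency. For $N=4$ the expected minimizer is the tetrahedral junction, near which the interface was described by De Silva, Savin and Shahgholian [DSS].

These three maps belong to one family. The *simplex junction* with $N$ phases has the positivity sets
$$\mathcal C_i=\{x\in\mathbb R^N:\ x_i>x_j\ \text{ for all } j\ne i\},\qquad i=1,\dots,N.$$
It depends on $N-1$ variables, and we denote its frequency by $\sigma_N$. It is natural to ask whether $\sigma_N$ is the least frequency of an $N$-junction in any dimension. For the perimeter, the optimality of the simplex partition follows from the Gaussian multi-bubble theorem of Milman and Neeman [MN].

We answer this question up to a bounded error. Let $-a=-2.338\ldots$ be the first zero of the Airy function, and set
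$$F(N):=\tfrac12\log N+a\,\big(\tfrac12\log N\big)^{1/3}-\tfrac14\log\log N .$$

**Theorem 1.1.** *There is a universal constant $C$ such that the following holds for all $N\ge2$ and $d\ge2$.*

1. *Every $N$-junction in $\mathbb R^d$ has frequency at least $F(N)-C$.*
2. *The simplex junction satisfies $|\sigma_N-F(N)|\le C$.*
3. *Every junction in $\mathbb R^d$ with at least $16(N-1)$ phases has frequency at least $\sigma_N$.*

The lower bound also holds on average, for arbitrary disjoint sets. For a non-empty open set $\omega\subset\mathbb S^{d-1}$, define its characteristic constant $\gamma(\omega)\ge0$ by $\lambda_1(\omega)=\gamma(\omega)(\gamma(\omega)+d-2)$.

**Theorem 1.2** ($N$-phase Friedland–Hayman inequality). *There is a universal constant $C$ such that, for all $N,d\ge2$ and all pairwise disjoint non-empty open sets $\omega_1,\dots,\omega_N\subset\mathbb S^{d-1}$,*
$$\frac1N\sum_{i=1}^N\gamma(\omega_i)\ \ge\ \sigma_N-C .$$

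### 1.1. Two consequences of Theorem 1.1

Sun [Su] proved that a harmonic map into an $\mathbb R$-tree locally takes values in a finite subtree. For tangent maps, we obtain the optimal number of branches up to a constant factor.

**Corollary 1.3.** *For $\gamma\ge1$, let $\mathcal N(\gamma)$ be the largest number of phases of a junction of frequency at most $\gamma$, in any dimension. There is a universal constant $C$ such that*
$$C^{-1}\sqrt\gamma\;e^{2\gamma-2a\gamma^{1/3}}\ \le\ \mathcal N(\gamma)\ \le\ C\sqrt\gamma\;e^{2\gamma-2a\gamma^{1/3}} .$$

The number $\sigma_N$ also arises in probability. Consider $N$ independent Brownian motions on the line, the first of which starts ahead of the others. By the theory of exit times from cones [BS], the probability that it stays ahead up to time $t$ decays like $t^{-\sigma_N/2}$. Li and Shao [LS] proved that this exponent is $(\frac14+o(1))\log N$. Theorem 1.1(2) gives it as $\frac12F(N)+O(1)$.

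### 1.2. The $Y$-partition for small exponents

Problem 1.5 of [OV] asks for a proof that three equal lunes form the unique minimizer of
$$\lambda_1(\omega_1)^p+\lambda_1(\omega_2)^p+\lambda_1(\omega_3)^p \tag{1.1}$$
among triples of disjoint connected open subsets of $\mathbb S^{d-1}$, for every $p>0$. This statement needs a restriction on $p$ or on $d$.

**Theorem 1.4.** *For every $d\ge8$ there is $p_d>0$ such that the $Y$-partition does not minimize (1.1) when $0<p\le p_d$. For all sufficiently large $d$ one can take $p_d=1/7$.*

### 1.3. Scope and earlier ideas

These results fall short of the exact problem. We do not prove that the simplex junction has the least frequency, nor that the error in Theorem 1.2 tends to zero. Theorem 1.4 says nothing about Bishop's case $p=1$.

The passage from the sphere to Gaussian space is that of Beckner, Kenig and Pipher, in their proof of the inequality of [FH]; see [CS, Chapter 12]. Our lower bounds follow directly from it.

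The main point is the matching upper bound. We give each phase a copy of the ground state of a half-space and remove the overlaps. Building a partition from overlapping copies of one optimal object is an idea from the construction of foams in [KORW] and [AK]. Our way of removing the overlaps is a variant of the operation $u_i-\sum_{j\ne i}u_j$ of [CTV]. For this choice, the resulting bound on the loss of energy has a closed form (Lemma 4.1).

### Organization of the paper

Section 2 moves the problem to Gaussian space, and Section 3 treats the half-space. Section 4 constructs a competitor in the simplex cell. Theorems 1.1 and 1.2 and Corollary 1.3 are proved in Section 5, and Theorem 1.4 in Section 6.

## 2. Preliminaries

We write $\mu$ for the standard Gaussian measure in any dimension, and
$$\varphi(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}},\qquad Q(b)=\int_b^\infty\varphi\,dx,\qquad h(b)=\frac{\varphi(b)}{Q(b)}.$$
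We will use that $(\log Q)'=-h$ and $0<h'<1$. Indeed, $h(b)$ is the mean of a standard Gaussian variable conditioned to exceed $b$, so $h'(b)=h(b)(h(b)-b)>0$. The variance of the same variable is $1-h'(b)$.

### 2.1. Gaussian eigenvalues

For an open set $A\subset\mathbb R^d$, let
$$\ell(A):=\inf\left\{\frac{\int|\nabla v|^2d\mu}{\int v^2\,d\mu}:\ 0\ne v\in H^1_0(A,\mu)\right\},\qquad \Lambda(b):=\ell\big((b,\infty)\big).$$
We will use the Gaussian Faber–Krahn inequality.

**Theorem 2.1** (Ehrhard [E]). *If $A\subset\mathbb R^d$ is open and $\mu(A)=Q(b)$, then $\ell(A)\ge\Lambda(b)$.*

**Lemma 2.2.** *Let $\omega\subset\mathbb S^{d-1}$ be open and non-empty, and let $A$ be the cone over it. Then $\ell(A)\le\gamma(\omega)$, with equality if $\omega$ is connected.*

*Proof.* Put $\gamma=\gamma(\omega)$, and let $v$ be the $\gamma$-homogeneous extension of a non-negative first eigenfunction of $\omega$. Then $v\in H_0^1(A,\mu)$ and $v$ is harmonic in $A$, so
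$$-\Delta v+x\cdot\nabla v=\gamma v\quad\text{in }A .$$
Hence the Gaussian Rayleigh quotient of $v$ is $\gamma$. If $\omega$ is connected, then $v$ is positive in $A$ and is therefore the ground state. ∎

### 2.2. Junctions

Let $u$ be an $N$-junction of frequency $\gamma$. Each $u_i$ is locally Lipschitz and is harmonic where it is positive (see [OV, Section 2]). Its restriction to the sphere is an eigenfunction of $\omega_i=\{u_i>0\}\cap\mathbb S^{d-1}$ with eigenvalue $\gamma(\gamma+d-2)$. Thus
$$\gamma(\omega_i)\le\gamma\qquad\text{for } i=1,\dots,N. \tag{2.1}$$

We recall why the simplex junction is a minimizer. Let $u_1$ be a positive homogeneous harmonic function in $\mathcal C_1$ which vanishes on $\partial\mathcal C_1$, extended by zero, and let $\sigma_N>0$ be its degree. It is unique up to a factor, so it is symmetric in $x_2,\dots,x_N$. Define $u_2,\dots,u_N$ by permuting the variables.

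Each $\Delta u_i$ is a non-negative measure on $\partial\mathcal C_i$. Since $u_i\in H^1_{\rm loc}$, this measure does not charge the faces of codimension two. Let $\nu_{ij}$ be its restriction to the facet between $\mathcal C_i$ and $\mathcal C_j$. The reflection exchanging $x_i$ and $x_j$ shows that $\nu_{ij}=\nu_{ji}$, and so
$$-\Delta\Big(u_i-\sum_{j\ne i}u_j\Big)=2\sum_{\substack{j<k\\ j,k\ne i}}\nu_{jk}\ge0 .$$
By [WZ, Theorem 1.6], a segregated map with subharmonic components which satisfies these inequalities is energy-minimizing. Finally, Lemma 2.2 gives
$$\sigma_N=\ell(\mathcal C_1). \tag{2.2}$$

## 3. The half-space

Fix $b$, and let $f$ be the positive ground state of $(b,\infty)$, extended by zero and normalized by $\int f^2d\mu=1$. It satisfies
$$(\varphi f')'=-\Lambda(b)\,\varphi f\quad\text{on }(b,\infty),\qquad f(b)=0 .$$

**Lemma 3.1.** *The function $f$ is strictly increasing on $[b,\infty)$, and $\Lambda$ is increasing and convex. Moreover,*
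$$\Lambda(b)\ge\frac{h(b)^2}{4}\qquad\text{and}\qquad \Lambda(b)\Big(\int f\,d\mu\Big)^2=\frac{\varphi(b)\,\Lambda'(b)}{\Lambda(b)} . \tag{3.1}$$

*Proof.* The function $\varphi f'$ is monotone and integrable on $(b,\infty)$, so it tends to zero at infinity. Therefore
$$\varphi(x)f'(x)=\Lambda(b)\int_x^\infty f\,d\mu>0\qquad\text{for }x\ge b .$$
Taking $x=b$ and using Hadamard's formula $\Lambda'(b)=\varphi(b)f'(b)^2$, we obtain the identity in (3.1).

On $(b,\infty)$ we have $Q\le\varphi/h(b)$, since $h$ is increasing. Integrating by parts,
$$1=\int_b^\infty 2ff'\,Q\,dx\le\frac{2}{h(b)}\int ff'\,d\mu\le\frac{2\sqrt{\Lambda(b)}}{h(b)},$$
which is the inequality in (3.1).

Multiplication by $\sqrt\varphi$ identifies $\Lambda(b)$ with the first Dirichlet eigenvalue of
$$-\frac{d^2}{dx^2}+\frac{x^2}{4}-\frac12\qquad\text{on }(b,\infty). \tag{3.2}$$
By Brascamp and Lieb [BL, Section 6], the first Dirichlet eigenvalue of a Schrödinger operator with convex potential is convex under Minkowski combinations of convex domains. Apply this to the intervals $(b,R)$ and let $R\to\infty$. It follows that $\Lambda$ is convex. ∎

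For real $M\ge2$, define $b_M$ by $Q(b_M)=1/M$.

**Lemma 3.2.** *The difference $\Lambda(b_M)-F(M)$ is bounded on $[2,\infty)$.*

*Proof.* By continuity it is enough to consider $M\to\infty$. In the variable $t=x-b$, the operator (3.2) becomes
$$\frac{b^2}{4}-\frac12+\Big(-\frac{d^2}{dt^2}+\frac b2\,t\Big)+\frac{t^2}{4}\qquad\text{on }(0,\infty).$$
The operator in brackets has first eigenvalue $a(b/2)^{2/3}$, with eigenfunction $\mathrm{Ai}\big((b/2)^{1/3}t-a\big)$. Dropping $t^2/4$ gives a lower bound for $\Lambda(b)$, and testing with this eigenfunction gives an upper bound. Together they yield
$$\Lambda(b)=\frac{b^2}{4}+a\Big(\frac b2\Big)^{2/3}-\frac12+O(b^{-2/3}).$$
Since $Q(b)=(1+o(1))\varphi(b)/b$, we have
$$\frac{b_M^2}{4}=\frac12\log M-\frac14\log\log M+O(1),\qquad \Big(\frac{b_M}{2}\Big)^{2/3}=\Big(\frac12\log M\Big)^{1/3}+o(1).$$
Substituting these expansions proves the lemma. ∎

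## 4. A competitor in the simplex cell

With $f$ as in Section 3, define on $\mathbb R^N$
$$w(x):=\Big(f(x_1)-\max_{j\ge2}f(x_j)\Big)_+ .$$
This function is continuous and belongs to $H^1(\mu)$. Since $f$ is non-decreasing, $w$ vanishes outside $\mathcal C_1$. Hence $w\in H^1_0(\mathcal C_1,\mu)$.

**Lemma 4.1.** *Writing $\Lambda=\Lambda(b)$, we have*
$$\int\big(|\nabla w|^2-\Lambda w^2\big)\,d\mu\le(N-1)\,\Lambda\Big(\int f\,d\mu\Big)^2\qquad\text{and}\qquad\int w^2d\mu\ge1-(N-1)Q(b).$$

*Proof.* Put $y=\max_{j\ge2}x_j$, so that $w=(f(x_1)-f(y))_+$. The variable $y$ is independent of $x_1$, and its law $\nu$ satisfies $\nu\le(N-1)\mu$. Almost everywhere,
$$|\nabla w|^2=\mathbf 1_{\{f(x_1)>f(y)\}}\big(f'(x_1)^2+f'(y)^2\big).$$
For $t\ge0$, test the equation of $f$ with $(f-t)_+$ and with $\min\{f,t\}$. This gives
$$\int_{\{f>t\}}\big(f'^2-\Lambda(f-t)^2\big)d\mu=\Lambda\,t\int(f-t)_+\,d\mu, \tag{4.1}$$
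$$\int_{\{f<t\}}f'^2\,d\mu=\Lambda\int f\min\{f,t\}\,d\mu. \tag{4.2}$$
Applying (4.1) in the variable $x_1$, with $t=f(y)$, we find
$$\int\big(|\nabla w|^2-\Lambda w^2\big)d\mu=\iint\Big[\Lambda f(y)\big(f(x_1)-f(y)\big)_++\mathbf 1_{\{f(y)<f(x_1)\}}f'(y)^2\Big]d\mu(x_1)\,d\nu(y).$$
The integrand on the right is non-negative, so replacing $\nu$ by $(N-1)\mu$ gives an upper bound. We then apply (4.2) in the variable $y$, with $t=f(x_1)$. The bound becomes
$$(N-1)\Lambda\iint f(y)\Big[\big(f(x_1)-f(y)\big)_++\min\{f(x_1),f(y)\}\Big]d\mu(x_1)\,d\mu(y).$$
The expression in square brackets equals $f(x_1)$, which proves the first estimate.

For the second, note that $w=f(x_1)$ on the set $\{y\le b\}$. This set is independent of $x_1$ and has measure at least $1-(N-1)Q(b)$. ∎

By (3.1), the loss in Lemma 4.1 is proportional to $\Lambda'(b)$. It can therefore be absorbed by moving the boundary of the half-space.

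**Proposition 4.2.** *For every $N\ge2$, we have $\sigma_N\le\Lambda\big(b_{16(N-1)}\big)$.*

*Proof.* Choose $b$ so that $(N-1)Q(b)=\frac16$. By (2.2), Lemma 4.1 and (3.1),
$$\sigma_N\le\Lambda(b)+\frac65\,\frac{(N-1)\varphi(b)}{\Lambda(b)}\,\Lambda'(b)=\Lambda(b)+\frac{h(b)}{5\Lambda(b)}\,\Lambda'(b)\le\Lambda(b)+\delta\,\Lambda'(b),$$
where $\delta:=\dfrac{4}{5h(b)}$. Since $\Lambda$ is convex, $\sigma_N\le\Lambda(b+\delta)$.

It remains to estimate $Q(b+\delta)$. We have $b\ge b_6$, and $0<b_6<1$ because $Q(1)<\frac16$. Hence
$$h(b)\ge h(b_6)=6\varphi(b_6)>6\varphi(1)>1.4,$$
and so $\delta<\frac47$. Using $h'<1$,
$$\log\frac{Q(b)}{Q(b+\delta)}=\int_b^{b+\delta}h\,dx\le\delta h(b)+\frac{\delta^2}{2}<\frac45+\frac{8}{49}<0.97<\log\frac83 .$$
Thus $Q(b+\delta)>\frac38Q(b)=\frac1{16(N-1)}$, that is, $b+\delta<b_{16(N-1)}$. ∎

## 5. Junctions with many phases

Let $\omega_1,\dots,\omega_N\subset\mathbb S^{d-1}$ be pairwise disjoint, open and non-empty. Let $V_i$ be the Gaussian measure of the cone over $\omega_i$, with the sets ordered so that $V_1\le\dots\le V_N$. Then $\sum_iV_i\le1$. Lemma 2.2 and Theorem 2.1 give
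$$\gamma(\omega_i)\ge\Lambda\big(Q^{-1}(V_i)\big). \tag{5.1}$$
Since $V_1\le1/N$, it follows that
$$\max_i\gamma(\omega_i)\ge\Lambda(b_N). \tag{5.2}$$

**Proof of Theorem 1.1.** By (2.1) and (5.2), every $N$-junction has frequency at least $\Lambda(b_N)$. Together with Lemma 3.2, this proves (1).

Applying this bound to the simplex junction and using Proposition 4.2, we obtain
$$\Lambda(b_N)\le\sigma_N\le\Lambda\big(b_{16(N-1)}\big).$$
The difference $F(16(N-1))-F(N)$ is bounded, so (2) follows from Lemma 3.2.

Finally, a junction with $M\ge16(N-1)$ phases has frequency at least $\Lambda(b_M)\ge\Lambda(b_{16(N-1)})\ge\sigma_N$. This proves (3). ∎

**Proof of Theorem 1.2.** The function $Q^{-1}$ is convex and decreasing on $(0,\frac12]$, and $\Lambda$ is convex and increasing. Hence $\Lambda\circ Q^{-1}$ is convex and decreasing on $(0,\frac12]$. The numbers $V_1,\dots,V_{N-1}$ lie in this interval, and their mean is at most $1/N$. By (5.1) and Jensen's inequality,
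$$\sum_{i=1}^N\gamma(\omega_i)\ge(N-1)\,\Lambda(b_N).$$
By Lemma 3.2 and Theorem 1.1(2), both $\Lambda(b_N)/N$ and $\sigma_N-\Lambda(b_N)$ are bounded. Dividing by $N$ concludes the proof. ∎

**Proof of Corollary 1.3.** By Theorem 1.1(1), $\mathcal N$ is finite. It is also non-decreasing and at least $2$, so it is enough to consider large $\gamma$. For fixed $K\in\mathbb R$, let
$$N_K:=\Big\lceil e^{2K}\sqrt\gamma\;e^{2\gamma-2a\gamma^{1/3}}\Big\rceil .$$
As $\gamma\to\infty$,
$$\tfrac12\log N_K=\gamma-a\gamma^{1/3}+\tfrac14\log\gamma+K+o(1),\qquad\big(\tfrac12\log N_K\big)^{1/3}=\gamma^{1/3}+o(1),$$
and therefore
$$F(N_K)=\gamma+K-\tfrac14\log2+o(1).$$
Let $C$ be the constant of Theorem 1.1, and let $\gamma$ be large. For $K=C+1$, every junction with at least $N_K$ phases has frequency larger than $\gamma$. For $K=-C-1$, the simplex junction with $N_K$ phases has frequency smaller than $\gamma$. Hence $N_{-C-1}\le\mathcal N(\gamma)<N_{C+1}$. ∎

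## 6. Three-partitions for small exponents

Each lune of the $Y$-partition has first eigenvalue $\lambda_Y=\frac32\big(d-\frac12\big)$. We compare this partition with two antipodal caps and the zone between them:
$$\omega_\pm=\{x\in\mathbb S^{d-1}:\pm x_1>s\},\qquad\omega_0=\{x\in\mathbb S^{d-1}:|x_1|<s\},\qquad 0<s<1.$$
For $d\ge3$ these sets are connected. Set
$$G(p):=2\Big(\frac{\lambda_1(\omega_+)}{\lambda_Y}\Big)^p+\Big(\frac{\lambda_1(\omega_0)}{\lambda_Y}\Big)^p .$$
This function is convex and $G(0)=3$. The $Y$-partition fails to minimize (1.1) whenever $G(p)<3$.

**Proof of Theorem 1.4.**

*Step 1. Fixed $d\ge8$.* Let the caps have small geodesic radius $\varepsilon$. Then $\lambda_1(\omega_\pm)\le C_d\,\varepsilon^{-2}$. On $\omega_0$, take the test function which grows linearly from $0$ to $1$ as the distance to the nearer pole goes from $\varepsilon$ to $2\varepsilon$, and equals $1$ elsewhere. It gives $\lambda_1(\omega_0)\le C_d\,\varepsilon^{d-3}$. Hence, for $\varepsilon$ small enough,
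$$G'(0)=\log\frac{\lambda_1(\omega_+)^2\lambda_1(\omega_0)}{\lambda_Y^3}\le\log\big(C_d'\,\varepsilon^{d-7}\big)<0 .$$
With this $\varepsilon$ fixed, $G(p)<3$ for all small $p>0$.

*Step 2. Large $d$.* Let $b=3.3$. The Hermite polynomial $x^6-15x^4+45x^2-15$ is negative at $b$, so its largest zero $b_*$ exceeds $b$. The polynomial is the ground state of $(b_*,\infty)$, with eigenvalue $6$. Thus $\Lambda(b)<6$.

On $(-b,b)$ we use the test function $\min\{1,(b-|x|)/0.6\}$. Since $2Q(2.7)<0.007$,
$$\ell\big((-b,b)\big)\le\frac{2Q(2.7)}{0.36\,\big(1-2Q(2.7)\big)}<\frac1{50}.$$

Now take $s=b/\sqrt d$. Under the uniform measure on $\mathbb S^{d-1}$, the law of $\sqrt d\,x_1$ converges to $\mu$. For $0\ne g\in C_c^\infty(\mathbb R)$, the function $v(x)=g(\sqrt d\,x_1)$ has tangential gradient satisfying
$$|\nabla_{\mathbb S}v|^2=d\,(1-x_1^2)\,g'(\sqrt d\,x_1)^2 .$$
So its spherical Rayleigh quotient, divided by $d$, converges to the Gaussian Rayleigh quotient of $g$. We apply this to near-minimizers supported in $(b,\infty)$ and in $(-b,b)$. Since $\lambda_Y/d\to\frac32$, for all large $d$ we obtain
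$$\frac{\lambda_1(\omega_+)}{\lambda_Y}<4,\qquad\frac{\lambda_1(\omega_0)}{\lambda_Y}<\frac1{75}.$$
Consequently
$$G(1/7)<2\cdot4^{1/7}+75^{-1/7}<2.44+0.55<3 .$$
By convexity, $G(p)<3$ for every $p\in(0,\frac17]$. ∎

## References

[AK] N. Alon and B. Klartag, Economical toric spines via Cheeger's inequality, *J. Topol. Anal.* **1** (2009), 101–111.

[BL] H. J. Brascamp and E. H. Lieb, On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, *J. Funct. Anal.* **22** (1976), 366–389.

[BS] R. Bañuelos and R. G. Smits, Brownian motion in cones, *Probab. Theory Related Fields* **108** (1997), 299–319.

[CS] L. Caffarelli and S. Salsa, *A Geometric Approach to Free Boundary Problems*, Grad. Stud. Math. **68**, Amer. Math. Soc., 2005.

[CTV] M. Conti, S. Terracini and G. Verzini, A variational problem for the spatial segregation of reaction-diffusion systems, *Indiana Univ. Math. J.* **54** (2005), 779–815.

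[DSS] D. De Silva, O. Savin and H. Shahgholian, Regularity of $T$-junctions in the optimal partition problem, arXiv:2612.13914.

[E] A. Ehrhard, Inégalités isopérimétriques et intégrales de Dirichlet gaussiennes, *Ann. Sci. École Norm. Sup.* **17** (1984), 317–332.

[FH] S. Friedland and W. K. Hayman, Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions, *Comment. Math. Helv.* **51** (1976), 133–161.

[KORW] G. Kindler, R. O'Donnell, A. Rao and A. Wigderson, Spherical cubes and rounding in high dimensions, *Proc. 49th IEEE FOCS* (2008), 189–198.

[LS] W. V. Li and Q.-M. Shao, A normal comparison inequality and its applications, *Probab. Theory Related Fields* **122** (2002), 494–508.

[MN] E. Milman and J. Neeman, The Gaussian double-bubble and multi-bubble conjectures, *Ann. of Math.* **195** (2022), 89–206.

[OV] R. Ognibene and B. Velichkov, Structure of the free interfaces near triple junction singularities in harmonic maps and optimal partition problems, arXiv:2412.00781.

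[ST] N. Soave and S. Terracini, Liouville theorems and 1-dimensional symmetry for solutions of an elliptic system modelling phase separation, *Adv. Math.* **279** (2015), 29–66.

[Su] X. Sun, Regularity of harmonic maps to trees, *Amer. J. Math.* **125** (2003), 737–771.

[WZ] K. Wang and Z. Zhang, Some new results in competing systems with many species, *Ann. Inst. H. Poincaré Anal. Non Linéaire* **27** (2010), 739–761.
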